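\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\CP{\mathbb{CP}}
\def\CPb{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[]{A SHORT PROOF THAT 3-MANIFOLDS EMBED TOPOLOGICALLY IN SYMPLECTIC 4-MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukherjee proved that each closed oriented 3-manifold has a locally flat embedding in a closed simply-connected symplectic 4-manifold, and a smooth one once a single copy of $S^2\times S^2$ is added. We give a short proof that uses no Stein structures, corks, symplectic caps or Kirby calculus. The 4-manifold is an explicit projective surface, and it depends only on the number of components in a surgery description of the 3-manifold.
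\end{abstract}

\maketitle

\section{Introduction}

Which 4-manifolds contain a given closed oriented 3-manifold? The surgery theorem of Lickorish \cite{Lickorish} and Wallace \cite{Wallace} leads to a smooth embedding in a connected sum of sufficiently many copies of $S^2\times S^2$, and Aceto, Golla and Larson \cite{AGL} studied how many copies are needed. The answer can change with the category: Freedman \cite{Freedman} showed that $S^4$ contains a locally flat copy of every integer homology sphere, although it contains no smooth copy of the Poincar\'e sphere. Etnyre, Min and Mukherjee \cite{EMM} conjectured that one can always find a smooth embedding in a symplectic 4-manifold. Daemi, Lidman and Miller Eismeier \cite{DLM} later found infinitely many 3-manifolds with no smooth embedding in any closed symplectic 4-manifold.

\subsection{The embedding theorem}
Mukherjee \cite[Theorem~1.1]{Mukherjee} showed that the conjecture does hold topologically, and that it holds smoothly after one stabilization. We reprove his theorem, with the addition made in the last sentence below.

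\begin{theorem}\label{main}
For every closed, connected, oriented 3-manifold $Y$ there is a closed, simply-connected symplectic 4-manifold $X$ such that $Y$ has a collared, hence locally flat, topological embedding in $X$ and a smooth embedding in $X\#(S^2\times S^2)$. Moreover, for each $n$ there is a single complex projective surface $X$ that serves for all $Y$ obtained by integral surgery on a link in $S^3$ with at most $n$ components.
\end{theorem}

The construction also relates the two embeddings. This complement is not needed for Theorem~\ref{main}.

\begin{corollary}\label{isotopy}
The topological embedding in Theorem~\ref{main} can be chosen so that, when the sum with $S^2\times S^2$ is taken away from its image, it is topologically ambient isotopic in $X\#(S^2\times S^2)$ to a smooth embedding.
\end{corollary}

\subsection{Stabilization and fiber sums}
The proof in \cite{Mukherjee} builds $X$ around $Y$. A Kirby diagram is altered until all but one of its handles are Stein, a cork is attached and twisted to repair the last handle, and the result is closed up with a symplectic cap from \cite{EMM}. Freedman's theorem gives the topological embedding, and a separate sequence of handle slides gives the smooth one.

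Here $X$ is built without reference to $Y$. Since $Y$ embeds in any connected 4-manifold with enough $S^2\times S^2$ summands, all we need is a symplectic manifold in which \emph{one} stabilization produces \emph{many} such summands. A fiber sum of two rational surfaces along a curve of genus $g$ produces $2g$ of them, and we take $g$ large. Apart from textbook facts, the proof quotes only the Lickorish--Wallace theorem and Freedman's theorem, both of which are also used in \cite{Mukherjee}.

\begin{remark}
The cobordism argument in Step~\ref{cobordism} is due to Mandelbaum \cite{Mandelbaum}, and belongs to his work with Moishezon on decomposing algebraic surfaces, which began with \cite{MM}. See also Gompf \cite[Lemma~4]{Gompf}; our account is close to those in \cite{AKMR,Baykur}. Step~\ref{many} is a variant of the usual doubling argument \cite[Theorem~2.1]{AGL}. What this note contributes is the observation that a single use of Mandelbaum's cobordism, in high genus, yields both halves of Theorem~\ref{main}. We prove both steps in full and use none of the decomposition theorems of these papers.
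\end{remark}

\begin{remark}
By \cite{DLM}, the stabilization cannot be omitted from the smooth statement. For the 3-manifolds found there, the homeomorphism in Step~\ref{finish} cannot be replaced by a diffeomorphism.
\end{remark}

\section{Background}

Manifolds are smooth and oriented, and $\cong$ denotes orientation-preserving diffeomorphism. We write $S=S^2\times S^2$, and $M\#_kS$ for the connected sum of $M$ with $k$ copies of $S$.

\subsection{Two classical theorems}

\begin{theorem}[Lickorish \cite{Lickorish}; Wallace \cite{Wallace}]\label{LW}
Every closed, connected, oriented 3-manifold is the result of integral surgery on a link in $S^3$.
\end{theorem}

\begin{theorem}[Freedman \cite{Freedman}]\label{F}
If two closed, simply-connected, smooth 4-manifolds have isomorphic intersection forms, then there is an orientation-preserving homeomorphism between them.
\end{theorem}

Recall also that an odd indefinite unimodular form is diagonalizable over $\Z$ \cite[Chapter~II]{MH}. An odd indefinite intersection form is therefore determined by $b_2^+$ and $b_2^-$.

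\subsection{Surgery on circles}
Surgery on a framed circle in a 4-manifold replaces its neighbourhood $S^1\times D^3$ by $D^2\times S^2$. This is the effect on the boundary of attaching a 5-dimensional 2-handle. The following lemma is standard; see \cite{Wall} or \cite[Section~5.2]{GS}.

\begin{lemma}\label{circles}
Let $M$ be a closed, simply-connected 4-manifold with a $\CPb$ summand. Then surgery on any $k$ disjoint framed circles in $M$ gives $M\#_kS$.
\end{lemma}

\begin{proof}
Homotopic embedded circles in a 4-manifold are isotopic, so the first circle may be taken to be a round circle in a ball. Since $\pi_1(SO(3))=\Z/2$ it has two framings, and the two surgeries give $M\#S$ and $M\#\CP^2\#\CPb$. These are diffeomorphic because $\CPb\#S\cong\CP^2\#\CPb\#\CPb$: a quadric blown up once is a plane blown up twice. As $M\#S$ again satisfies the hypotheses, the lemma follows by induction.
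\end{proof}

\section{Embedding 3-manifolds in projective surfaces}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{LW}, $Y$ is surgery on a framed link $L\subset S^3$. Let $n$ be an upper bound for the number of components of $L$. Only the first of the four steps below involves $L$.

\begin{step}\label{many}
If $Z$ satisfies the hypotheses of Lemma~\ref{circles} and $k\geq n$, then $Y$ embeds smoothly in $Z\#_kS$.
\end{step}

View $S^3$ as the boundary of a ball in $Z$. Thicken the framed neighbourhood $S^1\times D^2$ of each component of $L$ to a neighbourhood $S^1\times D^3\subset Z$ that meets $S^3$ exactly in $S^1\times D^2$, where $D^2\subset D^3$ is the equatorial disk. Now do surgery on $Z$ along these circles. Each pair $(S^1\times D^3,\,S^1\times D^2)$ is replaced by $(D^2\times S^2,\,D^2\times S^1)$, so $S^3$ turns into $Y$. By Lemma~\ref{circles}, $Z$ turns into its connected sum with at most $n$ copies of $S$. Add the remaining copies away from $Y$.

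\begin{step}\label{surface}
Construct a simply-connected projective surface $X$.
\end{step}

Choose $d\geq 3$ so that $g=(d-1)(d-2)/2$ satisfies $2g>n$. Let $\{P=0\}$ and $\{Q=0\}$ be smooth curves of degree $d$ in $\CP^2$ that meet transversely. Let $R$ be the blow-up of $\CP^2$ at their $d^2$ common points and at one further point not on $\{P=0\}$. Call the last exceptional sphere $e$; its only role is to make Lemma~\ref{circles} apply to $X$. Then
\[
f=P/Q\colon R\to\CP^1
\]
is holomorphic and has $0$ as a regular value. The fiber $F=f^{-1}(0)$ is connected of genus $g$ and is disjoint from $e$.

Let $q\colon\CP^1\to\CP^1$ be the map $q(w)=w+1/w$, and let $E\subset\mathbb{C}$ be the closed disk bounded by the ellipse $q(\{|w|=2\})$. It is invariant under complex conjugation, and its interior contains $0$ and the critical values $\pm2$ of $q$. After multiplying $P$ by a large constant, $E$ consists of regular values of $f$ and misses the point $f(e)$. We may then identify $f^{-1}(E)$ with $F\times E$ so that $f$ is the projection. Put
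\[
A=R\setminus(F\times\Int E),\qquad X=\{(p,w)\in R\times\CP^1 : f(p)=q(w)\}.
\]
Since $f$ and $q$ have no critical value in common, $X$ is a closed complex submanifold of $R\times\CP^1$. Thus $X$ is projective, and in particular symplectic.

Cut $X$ along $|w|=\frac12$ and $|w|=2$. The map $q$ sends each of the disks $|w|\leq\frac12$ and $|w|\geq2$ biholomorphically onto $\CP^1\setminus\Int E$, so the parts of $X$ over these disks are copies $A_-$ and $A_+$ of $A$. The annulus between the disks is sent into $E$, so the part over it is the product of $F$ with that annulus. Identify the annulus with $\partial E\times[-1,1]$ by $re^{i\theta}\mapsto(q(2e^{i\theta}),\log_2r)$. As $q(\frac12e^{i\theta})=\overline{q(2e^{i\theta})}$, we obtain the fiber sum description
\begin{equation}\label{sum}
X=A_-\cup\big(F\times\partial E\times[-1,1]\big)\cup A_+,
\end{equation}
where $(x,u,1)$ is glued to $(x,u)\in\partial A_+$ and $(x,u,-1)$ to $(x,\bar u)\in\partial A_-$.

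The exceptional sphere over a common point of the two curves meets $F$ once, transversely, so a meridian of $F$ is null-homotopic in $R\setminus F\simeq A$. Hence $\pi_1(A)=\pi_1(R)=1$, and van Kampen's theorem applied to \eqref{sum} shows that $X$ is simply-connected. Finally, $A_+$ contains a copy of the $(-1)$-sphere $e$, so $X$ has a $\CPb$ summand.

\begin{step}\label{cobordism}
There is a diffeomorphism $X\#S\cong R\#R\#_{2g}S$.
\end{step}

Take two copies $R_\pm$ of $R$ and form the oriented 5-manifold
\[
W=\big((R_-\sqcup R_+)\times[0,1]\big)\cup\big(F\times E\times[-1,1]\big),
\]
gluing $(x,u,1)$ to $(x,u)\in R_+\times\{1\}$ and $(x,u,-1)$ to $(x,\bar u)\in R_-\times\{1\}$. By \eqref{sum}, $W$ is a cobordism from $R\sqcup R$ to $X$.

Decompose $F$ into one 0-handle, $2g$ 1-handles and one 2-handle, and attach $F\times E\times[-1,1]$ in the corresponding pieces. The piece over a $k$-handle $D^k\times D^{2-k}$ is
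\[
\big(D^k\times[-1,1]\big)\times\big(D^{2-k}\times E\big),
\]
and it is attached along $\partial(D^k\times[-1,1])\times(D^{2-k}\times E)$. It is therefore a $(k+1)$-handle. So $W$ consists of one 1-handle, which turns $R\sqcup R$ into $R\#R$, followed by $2g$ 2-handles and one 3-handle.

Let $N$ be the level of $W$ between the 2-handles and the 3-handle. Seen from below, $N$ is surgery on $2g$ framed circles in $R\#R$. Seen from above, the 3-handle is a 2-handle, so $N$ is surgery on one framed circle in $X$. Lemma~\ref{circles} applies to both $R\#R$ and $X$, and gives
\[
R\#R\#_{2g}S\cong N\cong X\#S.
\]

\begin{step}\label{finish}
Deduce the two embeddings.
\end{step}

Let $M=R\#R\#_{2g-1}S$. Since $2g-1\geq n$, Step~\ref{many} gives a smooth embedding $j\colon Y\to M$. It has a collar because $Y$ and $M$ are oriented. By Step~\ref{cobordism} we have $M\#S\cong X\#S$, so $Y$ embeds smoothly in $X\#S$.

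The same diffeomorphism shows that $b_2^\pm(X)=b_2^\pm(M)>0$. Both $X$ and $M$ have a $\CPb$ summand, so their intersection forms are odd and indefinite, and hence isomorphic. Theorem~\ref{F} gives an orientation-preserving homeomorphism $h\colon M\to X$, and $h\circ j$ is a collared topological embedding of $Y$ in $X$. The surface $X$ was chosen knowing only $n$, which proves the last assertion.
\end{proof}

It remains to compare the two embeddings. For this we quote three further results.
\begin{enumerate}
\item[(a)] A homeomorphism between smooth 4-manifolds is isotopic to one that is a diffeomorphism near a given point (Quinn \cite{QuinnEnds}; see also \cite[Section~8.1]{FQ}).
\item[(b)] If $M$ is a closed, simply-connected 4-manifold with indefinite intersection form, then every automorphism of the intersection form of $M\#S$ is induced by a diffeomorphism (Wall \cite{Wall}).
\item[(c)] An orientation-preserving self-homeomorphism of a closed, simply-connected 4-manifold that acts trivially on $H_2$ is topologically isotopic to the identity (Perron \cite{Perron} and Quinn \cite{QuinnIsotopy}; see \cite{GGHKP} for corrections to the latter).
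\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{isotopy}]
Keep the notation of Step~\ref{finish}. By (a) we may choose $h$ to be a diffeomorphism near a ball disjoint from $j(Y)$. Forming the connected sums in this ball and its image, we get a homeomorphism $H=h\#\mathrm{id}\colon M\#S\to X\#S$ with $H\circ j=h\circ j$. By Step~\ref{cobordism} and (b), there is an orientation-preserving diffeomorphism $\phi\colon M\#S\to X\#S$ that induces the same map on $H_2$ as $H$. By (c), $\phi\circ H^{-1}$ is isotopic to the identity. This isotopy carries $h\circ j$ to the smooth embedding $\phi\circ j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL} P.~Aceto, M.~Golla and K.~Larson, \emph{Embedding 3-manifolds in spin 4-manifolds}, J. Topol. \textbf{10} (2017), 301--323.

\bibitem{AKMR} D.~Auckly, H.~J. Kim, P.~Melvin and D.~Ruberman, \emph{Stable isotopy in four dimensions}, J. London Math. Soc. \textbf{91} (2015), 439--463.

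\bibitem{Baykur} R.~\.{I}. Baykur, \emph{Dissolving knot surgered 4-manifolds by classical cobordism arguments}, arXiv:1704.04491.

\bibitem{DLM} A.~Daemi, T.~Lidman and M.~Miller Eismeier, \emph{3-manifolds without any embedding in symplectic 4-manifolds}, Geom. Topol. \textbf{28} (2024), 3357--3372.

\bibitem{EMM} J.~B. Etnyre, H.~Min and A.~Mukherjee, \emph{On 3-manifolds that are boundaries of exotic 4-manifolds}, Trans. Amer. Math. Soc. \textbf{375} (2022), 4307--4332.

\bibitem{Freedman} M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton Mathematical Series 39, Princeton University Press, 1990.

\bibitem{GGHKP} D.~Gabai, D.~T. Gay, D.~Hartman, V.~Krushkal and M.~Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, arXiv:2311.11196.

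\bibitem{Gompf} R.~E. Gompf, \emph{Sums of elliptic surfaces}, J. Differential Geom. \textbf{34} (1991), 93--114.

\bibitem{GS} R.~E. Gompf and A.~I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, American Mathematical Society, 1999.

\bibitem{Lickorish} W.~B.~R. Lickorish, \emph{A representation of orientable combinatorial 3-manifolds}, Ann. of Math. \textbf{76} (1962), 531--540.

\bibitem{Mandelbaum} R.~Mandelbaum, \emph{Irrational connected sums and the topology of algebraic surfaces}, Trans. Amer. Math. Soc. \textbf{247} (1979), 137--156.

\bibitem{MM} R.~Mandelbaum and B.~Moishezon, \emph{On the topological structure of non-singular algebraic surfaces in $\CP^3$}, Topology \textbf{15} (1976), 23--40.

\bibitem{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem{Mukherjee} A.~Mukherjee, \emph{A note on embeddings of 3-manifolds in symplectic 4-manifolds}, Algebr. Geom. Topol. \textbf{25} (2025), 3251--3270; arXiv:2010.03681.

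\bibitem{Perron} B.~Perron, \emph{Pseudo-isotopies et isotopies en dimension quatre dans la cat\'egorie topologique}, Topology \textbf{25} (1986), 381--397.

\bibitem{QuinnEnds} F.~Quinn, \emph{Ends of maps. III: Dimensions 4 and 5}, J. Differential Geom. \textbf{17} (1982), 503--521.

\bibitem{QuinnIsotopy} F.~Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. \textbf{24} (1986), 343--372.

\bibitem{Wall} C.~T.~C. Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London Math. Soc. \textbf{39} (1964), 131--140.

\bibitem{Wallace} A.~H. Wallace, \emph{Modifications and cobounding manifolds}, Canad. J. Math. \textbf{12} (1960), 503--528.

\end{thebibliography}

\end{document}
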